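\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathcal{T}}
\newcommand\Gt{\widetilde\Gamma}

\begin{document}

\title{Spin structures on $3$-manifolds\\ via finitely many local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Benedetti and Petronio presented spin $3$-manifolds by decorated arbitrary triangulations and moves, one of which is global. We replace the global move by a single move on one tetrahedron, leaving the objects and the other moves as they are. For a fixed number of vertices this gives a calculus of six local moves, none of them redundant. Moves supported in balls cannot do the same for these objects when the first homology is non-zero. We give a second encoding, also on arbitrary triangulations, for which three moves supported in balls do suffice. Finally, we show that the $2$-chain in the original decoration can be taken to be zero for all spin structures but at most one.
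\end{abstract}

\noindent
To check that a state sum is a topological invariant one wants a finite list of \emph{local} moves, each replacing a fixed configuration of tetrahedra by another, whatever the rest of the triangulation may be. For closed spin $3$-manifolds such a list was given in~\cite{LNM} and simplified by Muramatsu, Suzuki and Taguchi~\cite{MST}; see also~\cite{GKS} for manifolds without spin structure. These calculi require a branching, which not every triangulation has.

Benedetti and Petronio~\cite{BP} removed this restriction by using weak branchings. The price was the \emph{circuit move}, which reverses a circuit of arbitrary length in the gluing graph. They also expressed it through local operations~\cite[Section~4]{BP}, but these leave the class of objects that encode spin structures, and must be performed simultaneously all along the circuit. Budney~\cite{Bu} later encoded spin structures on a fixed arbitrary triangulation, in any dimension, by means of binary symmetric groups.

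In this paper we prove the following.
\begin{itemize}
\item The circuit move can be replaced by one instance of it, involving one tetrahedron. The presentation of~\cite{BP} thus becomes finite and local.
\item The new move is supported in a solid torus. If $H_1(M;\Z)\ne0$, no family of moves supported in balls can take its place.
\item This obstruction disappears if weak branchings are replaced by systems of arrows of Kasteleyn type. One move then suffices on a fixed triangulation, and one more for each Pachner move.
\item On any triangulation, all spin structures but at most one are carried by a weak branching alone.
\end{itemize}

Several ingredients come from earlier work. The $2$-$3$ moves on pre-branchings were studied by Baseilhac and Benedetti~\cite{BB,Be}, and the link between cyclic orders and binary cocycles appears in Mn\"ev~\cite{Mn}. Our obstruction is a half of the homology class considered in~\cite[Lemma~4.1]{Be}, and our way of shortening a circuit extends the device used in~\cite[Section~3]{Be} to invert an edge of a branching. Kasteleyn orientations describe spin structures on surfaces by work of Kuperberg~\cite{Ku} and of Cimasoni and Reshetikhin~\cite{CR}. Three-dimensional versions, built from a branching, are due to Wang and Gu~\cite{WG}; see also~\cite{SM}.

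\section{Statements of the results}

Throughout, $M$ is a compact, connected, oriented $3$-manifold with no sphere in its boundary. A \emph{triangulation} $\T$ of $M$ consists of finitely many oriented abstract tetrahedra, with their faces paired by orientation-reversing simplicial maps. Gluing them and truncating the vertices must give $M$, possibly minus some open balls. The \emph{gluing graph} $\Gamma$ has a vertex for each tetrahedron and an edge crossing each face of $\T$. Moves may always be applied in both directions.

\subsection{Decorated triangulations and their moves}

We begin by recalling the presentation of~\cite{BP}. A \emph{pre-branching} $\omega$ directs the edges of $\Gamma$ so that each tetrahedron has two incoming and two outgoing faces. An Eulerian tour shows that one always exists. Since $M$ is oriented, $\omega$ gives a cyclic order to the vertices of each face, and on each tetrahedron these four orders come from a unique cyclic order $v_0v_1v_2v_3$. The faces $f_0,f_1,f_2,f_3$ opposite to these vertices are alternately incoming and outgoing. So a pre-branching amounts to cyclic orders on the tetrahedra that match across the faces. A \emph{weak branching} $b$ compatible with $\omega$ refines each of them to a total order. The \emph{index} of a tetrahedron is $+1$ if its total order induces its orientation, and $-1$ otherwise.

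\begin{rem}\label{euler}
By a \emph{circuit} we mean a directed closed path in $(\Gamma,\omega)$ that visits no vertex twice. Every cycle with non-negative coefficients is a sum of circuits, and $\omega$ is itself such a cycle. Hence $(\Gamma,\omega)$ is strongly connected and the circuits generate $H_1(\Gamma;\Z)$. Moreover any other pre-branching is obtained from $\omega$ by reversing edge-disjoint circuits. We write $\omega^\gamma$ for the result of reversing $\gamma$.
\end{rem}

A chain $\alpha\in C_1(\T;\Z/2)$ is associated to $(\T,\omega,b)$. Its coefficient on an arbitrarily oriented edge $e$ is $1$ plus two sums, both integers. In the first, each abstract edge $v_0v_2$ or $v_1v_3$ lying over $e$ contributes $\frac12$ if it is directed as $e$, and $-\frac12$ otherwise. In the second, each pairing that shifts the ranks of the vertices of a face by $r=\pm1$ modulo $3$, in the direction of $\omega$, contributes $1$ to the side whose directions it matches and $-r/2$ to the two other sides.

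A \emph{decorated triangulation} is a quadruple $(\T,\omega,b,\beta)$, where $\beta\in C_2(\T;\Z/2)$ is taken modulo boundaries and $\partial\beta=\alpha$. It defines a spin structure $s(\T,\omega,b,\beta)$ on $M$. The moves of~\cite{BP} are as follows.
\begin{itemize}
\item Two \emph{vertex moves}, one for each index. The order $v_0v_1v_2v_3$ of a tetrahedron becomes $v_1v_2v_3v_0$, and the face $f_0$ is added to $\beta$.
\item Three \emph{$2$-$3$ moves}~\cite[Fig.~5]{BP}. Each replaces two distinct tetrahedra that share a face, and carry prescribed orders, by three tetrahedra with prescribed orders. It adds a fixed correction to $\beta$ and keeps $\omega$ on the surviving faces.
\item The \emph{bubble move}~\cite[Fig.~6]{BP}, which opens up a face and inserts two tetrahedra surrounding a new vertex.
\item The \emph{circuit move}, along any circuit $\gamma$ that crosses $f_0$ and $f_1$ in each tetrahedron it visits. It reverses $\gamma$, exchanges $v_2$ and $v_3$ in these tetrahedra, and adds to $\beta$ the faces where $\gamma$ passes between tetrahedra of different indices.
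\end{itemize}
The orders and corrections prescribed in the $2$-$3$ and bubble moves will play no role. We only use the next result, which collects Propositions 1.1, 1.3--1.5 and 2.10, Remark~1.6, and the first step in the proof of Proposition~3.4 of~\cite{BP}.

\begin{thm}[Benedetti--Petronio]\label{BP}\leavevmode
\begin{enumerate}
\item[(a)] For fixed $(\T,\omega,b)$, the map $\beta\mapsto s(\T,\omega,b,\beta)$ is a bijection onto the set of spin structures on $M$. All the moves preserve $s$.
\item[(b)] Decorated triangulations defining the same spin manifold are related by the moves. The bubble move is not needed if they have the same number of vertices and at least two tetrahedra each.
\item[(c)] At any face between distinct tetrahedra, one of the three $2$-$3$ moves applies after some vertex moves.
\end{enumerate}
\end{thm}

\subsection{The loop move}

Take a tetrahedron of index $+1$, ordered as $v_0v_1v_2v_3$, whose faces $f_0$ and $f_1$ are paired by
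$$v_1\mapsto v_2,\qquad v_2\mapsto v_3,\qquad v_3\mapsto v_0 .$$
This is the one-tetrahedron solid torus, and the pairing gives a loop in $\Gamma$. The \emph{loop move} reverses this loop, changes the order to $v_0v_1v_3v_2$, and leaves $\beta$ alone. It is a special circuit move. Here is our main result.

\begin{thm}\label{main}
Two decorated triangulations define the same spin manifold if and only if they are related by vertex, $2$-$3$, bubble and loop moves. A circuit move of length $n$ is a composition of $O(n)$ such moves, with a universal constant.

For triangulations with the same number of vertices and at least two tetrahedra, the two vertex moves, the three $2$-$3$ moves and the loop move suffice. No five of these six moves do.
\end{thm}

One might hope for two stronger forms of locality. Say that a move is \emph{supported in a ball} if it takes some tetrahedra which, glued along some of their pairings, form a ball, replaces them by a triangulation of that ball with the same boundary, and changes $\omega$ only on faces interior to the ball. The vertex and $2$-$3$ moves are of this kind. So is the bubble move, once an adjacent tetrahedron is included.

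\begin{prop}\label{nogo}\leavevmode
\begin{enumerate}
\item[(i)] If $H_1(M;\Z)\neq0$, every spin manifold $(M,s)$ is defined by two decorated triangulations that no sequence of moves supported in balls relates.
\item[(ii)] No finite set of local moves that leave $\T$ unchanged relates, for every $\T$, all the decorations of $\T$ defining the same spin structure.
\end{enumerate}
\end{prop}

We do not decide here whether the loop move can be dropped for integral homology spheres.

\subsection{Kasteleyn systems}

Both forms of locality can be had with different objects. An \emph{arrow system} on $\T$ consists of a transverse orientation of each face of $\T$ and a direction on each edge of each abstract tetrahedron. The pairings need not respect these directions. Around an edge $e$ of $\T$ of valence $d$ there circle $2d$ arrows, counted with multiplicity: those across the $d$ faces at $e$, and those on the $d$ edges opposite to $e$. The system is \emph{Kasteleyn} if:
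\begin{enumerate}
\item[(K1)] on each face of each abstract tetrahedron, an odd number of sides run counterclockwise as seen from outside;
\item[(K2)] around each edge of $\T$, an odd number of arrows turn in each direction.
\end{enumerate}
If a vertex of a tetrahedron is a sink or a source, there is exactly one way of directing the other three edges so that (K1) holds. We use this to define three moves, where $ABC$ is counterclockwise as seen from $N$.
\begin{itemize}
\item The \emph{flip} at a vertex of an abstract tetrahedron reverses the three edges at that vertex and the arrow across the opposite face.
\item The \emph{$2$-$3$ move} starts from $NABC$ with sink $N$ and $SABC$ with source $S$, the face $ABC$ pointing towards $N$. Each of $NSAB$, $NSBC$, $NSCA$ gets the sink $N$, and the new faces point from each of these tetrahedra to the next, cyclically.
\item The \emph{$1$-$4$ move} starts from $NABC$ with sink $N$ and inserts a vertex $V$. The tetrahedra and faces around $NV$ get the same arrows as those around $NS$ above. The tetrahedron $VABC$ gets the sink $V$, and its three new faces point out of it.
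\end{itemize}

\begin{thm}\label{kast}
For every triangulation $\T$ of $M$, the spin structures on $M$ are in natural bijection with the Kasteleyn systems on $\T$ modulo flips. Two triangulations with Kasteleyn systems define the same spin manifold if and only if they are related by the three moves above. The $1$-$4$ move is not needed if they have the same number of vertices and at least two tetrahedra each.
\end{thm}

\subsection{Spin structure from a weak branching alone}

Our last result sharpens the encoding of~\cite{BP} itself.

\begin{thm}\label{zero}
Let $\omega$ be any pre-branching on any triangulation $\T$ of $M$. With at most one exception, every spin structure on $M$ equals $s(\T,\omega,b,0)$ for some weak branching $b$ compatible with $\omega$. The exception can occur.
\end{thm}

\section{Transits from cyclic orders}\label{transits}

A \emph{transit} $(\T,\omega)\to(\T',\omega')$ is a $2\to3$ move together with pre-branchings that agree on all the surviving faces. The move retriangulates a bipyramid, whose five vertices are two \emph{poles} and three equatorial ones. In this section we show that every transit can be realized by the local moves of~\cite{BP}.

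\subsection{The four transits}

In a transit any four of the five vertices are cyclically ordered, in a compatible way. These orders come from a unique cyclic order on all five. Indeed, fix a vertex $x$ and put $y<z$ when $xyz$ is in cyclic order. Transitivity, and agreement on the triangles not containing $x$, are both checked on four vertices.

Before the move, each pole lies in one of the three gaps of the cyclically ordered equator. The \emph{type} of the bipyramid is the difference in $\Z/3$ between the gap of the pole towards which $\omega$ points and the gap of the other pole. It determines the oriented pre-branched bipyramid up to isomorphism. In type $\pm1$ there is one transit, and the poles are not adjacent in the cyclic order. In type $0$ there are two, in which the poles are adjacent and appear in opposite orders.

By Theorem~\ref{BP}(c), the three $2$-$3$ moves of~\cite{BP} induce one transit of each type. We call these \emph{allowed}, and the fourth one \emph{missing}.

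\begin{rem}\label{lift}
Let $(\T,\omega)\to(\T',\omega')$ be an allowed transit. A decoration over either end is turned into one over the other end, with the same spin structure, by a bounded number of vertex moves and one $2$-$3$ move. In the forward direction this is clear. In the backward direction, first give the three tetrahedra their prescribed orders. By Theorem~\ref{BP}(a), the result is the image under the move of a decoration over $(\T,\omega)$ with the same spin structure.
\end{rem}

Define the \emph{sign} $\varepsilon=\pm1$ of a transit with cyclic order $x_0x_1x_2x_3x_4$ by the equality of oriented chains
$$(\text{old tetrahedra})-(\text{new tetrahedra})=\varepsilon\,\partial[x_0,x_1,x_2,x_3,x_4].$$
Rotating or reversing a list of five objects is an even permutation. So the sign is well defined, and is unchanged when the pre-branchings are reversed everywhere. The two transits of type $0$ have opposite signs. After changing all signs if necessary, \emph{a transit is missing exactly when it is negative and its poles are adjacent}.

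\subsection{Generation of the missing transit}

\begin{prop}\label{missing}
If $\T$ has at least three tetrahedra, a missing transit on $\T$ is, up to isotopy, a composition of at most $29$ allowed transits and inverses of such.
\end{prop}

\begin{proof}
Write the cyclic order as $PQABC$, with poles $P,Q$. Since $\Gamma$ is connected, a third tetrahedron is attached to some boundary face of the bipyramid. Reversing the pre-branchings exchanges the roles of $P$ and $Q$, so we may assume that this face contains $Q$. Write it as $QXY$, with $\{X,Y,Z\}=\{A,B,C\}$, and call $R$ the last vertex of the third tetrahedron.

We work in the abstract ball $PXYZ\cup QXYZ\cup QRXY$. Consider the two sequences of $2\to3$ moves $m_R,m_Z,m_Y$ and $m_P,m_Q,m_X$ below, where $m_v$ involves the five vertices other than $v$:
\begin{center}
\begin{tabular}{c||c|c|c||c|c|c}
move&$m_R$&$m_Z$&$m_Y$&$m_P$&$m_Q$&$m_X$\\ \hline
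equator&$XYZ$&$QXY$&$PQX$&$QXY$&$XYZ$&$RYZ$\\
poles&$P,Q$&$P,R$&$R,Z$&$R,Z$&$P,R$&$P,Q$
\end{tabular}
\end{center}
Both end with the tetrahedra $PRXY$, $PRXZ$, $PQRY$, $PQYZ$, $PQRZ$, $QRXZ$. So $m_R$ is a composition of the other five moves or their inverses. This holds up to a homeomorphism of the ball fixing its boundary, hence up to isotopy.

Choose a cyclic order on the six vertices that extends $PQABC$ and the given order on $QRXY$. It makes all six moves into transits, with $m_R$ the given one. Let $\hat v$ be the $4$-simplex omitting $v$, oriented by the cyclic order. The signs $\varepsilon_v$ of the moves satisfy
$$\varepsilon_R\,\partial\hat R+\varepsilon_Z\,\partial\hat Z+\varepsilon_Y\,\partial\hat Y=\varepsilon_P\,\partial\hat P+\varepsilon_Q\,\partial\hat Q+\varepsilon_X\,\partial\hat X .$$
Up to a factor, the only linear relation among the $\partial\hat v$ is the alternating sum, and $\varepsilon_R=-1$. Hence $m_Z$ or $m_Y$ is negative exactly when its omitted vertex is at even distance from $R$ in the cyclic order, and $m_P$, $m_Q$ or $m_X$ is negative exactly when that distance is odd.

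There are nine possibilities for the cyclically ordered third tetrahedron. The next table gives for each a choice of the order on six vertices and of the names $X,Y,Z$. It then lists the negative moves other than $m_R$, and those among them that have adjacent poles.
\begin{center}\small
\begin{tabular}{c|c|c|c|l|l}
&tetrahedron&six vertices&$XYZ$&negative&missing\\ \hline
1&$QABR$&$PQABRC$&$ABC$&$m_Q$&none\\
2&$QARC$&$PQABRC$&$ACB$&$m_Q$&none\\
3&$QBCR$&$PQABCR$&$BCA$&$m_P$&none\\
4&$QRAB$&$PQRABC$&$BAC$&$m_Q$&$m_Q$ (3)\\
5&$QRBC$&$PQRABC$&$BCA$&$m_Q$&$m_Q$ (1)\\
6&$QACR$&$PRQABC$&$ACB$&$m_Y,m_P,m_Q$&$m_Q$ (4)\\
7&$QBRC$&$PQABRC$&$CBA$&$m_Z,m_Q,m_X$&$m_X$ (6)\\
8&$QARB$&$PQARBC$&$BAC$&$m_Z,m_P,m_X$&$m_X$ (7)\\
9&$QRAC$&$PQRABC$&$ACB$&$m_Z,m_Q,m_X$&$m_Q$ (1), $m_X$ (8)
\end{tabular}
\end{center}
This settles rows 1--3. For the others, note that when $m_Q$ or $m_X$ is performed the tetrahedron $QRXZ$ is present and is attached to the bipyramid of the move. Exchange the name $R$ with that of the omitted vertex. Each missing move in the table then has cyclic order $PQABC$, and $QRXZ$ becomes the third tetrahedron of the row shown in parentheses. That row is always an earlier one, so we conclude by induction. The numbers of allowed transits used are $5,5,5,9,9,13,17,21,29$.
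\end{proof}

\section{Reduction of the circuit move to the loop move}\label{reduction}

Let $\gamma$ be a circuit of $(\T,\omega)$. A \emph{step} $(\T,\omega,\gamma)\to(\T',\omega',\gamma')$ is a transit together with a circuit $\gamma'$ of $\omega'$ that crosses the same surviving faces as $\gamma$. The same $2\to3$ move is then also a transit from $\omega^\gamma$ to $(\omega')^{\gamma'}$. We will find a sequence of steps ending with the loop of the loop move.

\subsection{The word and the twist of a circuit}

Unroll a circuit of length $n$ into an $n$-periodic chain of abstract tetrahedra $\Delta_i$, $i\in\Z$, with $\Delta_i$ entered through the face $F_{i-1}$ and left through $F_i$. Colour the vertices of $F_0$ by $0,1,2\in\Z/3$ following their cyclic order. The face $F_i$ is obtained from $F_{i-1}$ by replacing one vertex. Give the old and the new vertex the same colour $a_i$; this colours the whole chain.

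The two vertices of colour $a_i$ are adjacent in the cyclic order of $\Delta_i$, because they are opposite to an incoming and an outgoing face. So the colours follow the cyclic order on every $F_i$, and translation by one period adds a constant $\tau\in\Z/3$ to all colours. In particular
$$a_{i+n}=a_i+\tau .$$
We call $(a_i)$ the \emph{word} and $\tau$ the \emph{twist} of the circuit.

Of the two faces of $\Delta_i$ not crossed by the circuit, exactly one is outgoing. Its vertices have colours $a_i,a_i,a_i+\eta_i$ with $\eta_i=\pm1$. We call $\eta_i$ the \emph{exponent} of the letter, and write $a_i^{\eta_i}$ when it matters.

\begin{lemma}\label{loop}
The loop to which the loop move applies has twist $\tau_0\neq0$. Any loop of twist $\tau_0$ can be reversed by vertex moves followed by the loop move or its inverse.
\end{lemma}

\begin{proof}
An oriented tetrahedron with a chosen entry face and exit face is unique up to isomorphism. So we can name its vertices $v_0,\dots,v_3$ in such a way that the orientation and these two faces are as at the start of the loop move. The three cyclic-order-preserving pairings of $f_0$ with $f_1$ have different twists, and twist $0$ corresponds to $v_1v_2v_3\mapsto v_0v_2v_3$. Thus $\tau_0\ne0$, and a loop of twist $\tau_0$ has the pairing of the loop move.

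The cyclic order is $v_0v_1v_2v_3$ or $v_1v_0v_2v_3$. The first is the initial configuration of the move. The even relabelling $(v_0\,v_1)(v_2\,v_3)$ preserves the identification of $f_0$ with $f_1$, and turns the second into the final configuration.
\end{proof}

\subsection{The elementary steps}

Consider a $2\to3$ move on $SABC\cup NABC$, and suppose that $\gamma$ enters through $SAB$. We must direct the new faces $NSA$, $NSB$, $NSC$ and specify $\gamma'$.

\medskip\noindent\textsc{Merge}. Suppose $\gamma$ crosses $SAB,ABC,NAB$. Let $\gamma'$ go directly across $NSAB$. One of $SBC$, $SCA$ is incoming and the other is outgoing; join them by a directed path through $NSC$. Join $NBC$ and $NCA$ in the same way through $NSB$ and $NSA$.

\medskip\noindent\textsc{Swap}. Suppose $\gamma$ crosses $SAB,ABC,NBC$. Let $\gamma'$ pass through $NSB$. Join $SBC$ and $SCA$ through $NSC$, and join $NAB$ and $NCA$ through $NSA$.

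\medskip
In both cases each new face lies on exactly one of the three directed paths, so we get a pre-branching. The colours on the exit face do not change, so neither does the twist. A merge replaces two consecutive equal letters by one. A swap replaces $c^\eta a^{\eta'}$, where $c\neq a$, by $a^{\eta'}c^\eta$. Here $c$ is the colour of $S,C$ and $a$ that of $A,N$; the exponents are kept because they can be read on the surviving faces $SBC$ and $NAB$. If $n\geq2$, any two consecutive letters admit a merge or a swap, up to exchanging the names $A,B$. Of course the word is modified in every period at once.

\medskip\noindent\textsc{Split}. Suppose $\gamma$ crosses $SAB,SBC$ and does not visit $NABC$. Let $\gamma'$ pass through $NSB$. Direct $NSA$ and $NSC$ so that $NSAB$ and $NSBC$ have two incoming faces each. The same then holds for $NSCA$, since the bipyramid has three incoming and three outgoing boundary faces.

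\medskip\noindent\textsc{Detour}. Suppose that after a swap or a split exactly one of $NSA$, $NSC$ is incoming for $NSCA$. These two faces then form a directed path between $NSAB$ and $NSBC$. We can assume that it starts at $NSAB$: otherwise it forms a circuit with $NSB$, and we redefine $\omega'$ by reversing the three new faces. Letting $\gamma'$ follow this path instead of crossing $NSB$ gives another step, which we call a swap or a split \emph{with detour}.

\subsection{From a circuit to a loop}

\begin{lemma}\label{twist}
If $\T$ has at least two tetrahedra, at most five steps turn any circuit into one of prescribed twist.
\end{lemma}

\begin{proof}
We can arrange that $\gamma$ misses some tetrahedron: if it does not, a merge or a swap adds a tetrahedron without lengthening $\gamma$. As $\Gamma$ is connected, a split is now possible.

A split admits a detour exactly when one of $NAB$, $NBC$ is incoming and the other is outgoing. These are the faces of the unvisited tetrahedron that contain its pole and the equatorial vertex common to the two faces crossed by $\gamma$. Suppose our split admits no detour, and perform it. Then $NSA$ and $NSC$ are both incoming or both outgoing for $NSCA$. The new circuit crosses $SAB$ and $NSB$ and misses $NSCA$, so we can split again at $NSA$. The two relevant faces are now $NSC$ and $SCA$, and exactly one of them is incoming. So in any case we can perform a split with detour.

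In the standard notation, after this step the circuit crosses $SAB$, $NSA$, $NSC$, $SBC$. The corresponding three letters are the colours of $B$, of $A$ and of $B$ again. The first and the third tetrahedron share the face $NSB$, which is outgoing for just one of them, so their exponents are opposite. Hence the word contains a pair $c^\eta a^\eta$ with $c\neq a$.

The swap at such a pair admits a detour. Indeed, after the swap $NSA$ is outgoing for $NSAB$ if and only if $c=a+\eta$, and $NSC$ is outgoing for $NSBC$ if and only if $a=c+\eta$; exactly one of these holds. Let $d$ be the third colour. Without the detour the vertices $N,B,C$ of the exit face have colours $a,d,c$. With the detour $N$ replaces $B$, then $C$ replaces $A$, then $B$ replaces $S$, so the colours are $d,c,a$. Since $d-a=c-d=a-c$ in $\Z/3$, the twist changes by $a-c$. If we first perform a plain swap, it changes by $c-a$ instead. So all three values of the twist can be reached.
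\end{proof}

\begin{lemma}\label{shorten}
If $\tau\neq0$ and $n\geq2$, at most four swaps and one merge reduce the length to $n-1$ without changing $\tau$.
\end{lemma}

\begin{proof}
If $n\geq4$, two of $a_1,\dots,a_4$ are equal. At most two swaps make a closest such pair consecutive, and we merge it.

If $n\leq3$, move the letter $a_1$ to the right by swaps until the next letter equals it. Its translates by multiples of the period move with it. The remaining letters keep their relative order and form a sequence with $y_{j+n-1}=y_j+\tau$, whose terms $y_1,y_2,\dots$ are met by $a_1$ in turn. As $\tau\ne0$, one of $y_1,y_n,y_{2n-1}$ equals $a_1$. So a merge is possible after at most $2n-2\le4$ swaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, except for its last sentence]
By Theorem~\ref{BP} we only have to realize a circuit move, say of length $n$, by the moves of the statement. Let $s$ be the spin structure.

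Suppose first that $\T$ has at least three tetrahedra. A step lengthens a circuit by at most $2$. By Lemmas~\ref{twist} and~\ref{shorten}, $O(n)$ steps therefore lead from $(\T,\omega,\gamma)$ to some $(\T',\omega',\gamma')$ in which $\gamma'$ is a loop of twist $\tau_0$. We obtain
$$(\T,\omega)\longrightarrow(\T',\omega')\longleftrightarrow(\T',(\omega')^{\gamma'})\longleftarrow(\T,\omega^\gamma),$$
where the outer arrows are sequences of transits over the same $2\to3$ moves. By Proposition~\ref{missing}, Remark~\ref{lift} and Lemma~\ref{loop}, this path is realized by $O(n)$ vertex and $2$-$3$ moves and one loop move. It ends at a decoration over $(\T,\omega^\gamma)$ defining $s$. Its weak branching differs from the one produced by the circuit move on only $O(n)$ tetrahedra, and we correct these by vertex moves. The chains $\beta$ then agree by Theorem~\ref{BP}(a).

The argument applies to any circuit of $\omega$. So by Remark~\ref{euler} the six moves relate any two decorations of such a $\T$ that define the same spin structure. If $\T$ has two tetrahedra, we reduce to this case by performing a $2$-$3$ move at the same face on both ends of the circuit move, using Theorem~\ref{BP}(c). If $\T$ has one tetrahedron, we use a bubble move instead. This last case does not arise in a sequence of moves without bubbles that starts with at least two tetrahedra.
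\end{proof}

\section{Necessity of the moves}

\subsection{A homological obstruction}

Direct the edges of $\T$ arbitrarily. For a face $F$, let $F^*$ be the dual edge of $\Gamma$ directed by $\omega$, and let $k(F)$ be the number of sides of $F$ that run against its cyclic order. Put
$$z=\sum_F\big(k(F)-1\big)F^* .$$
Let $e^*$ be the oriented $2$-cell dual to an edge $e$. With the appropriate orientation convention, the coefficient of $F^*$ in $\partial\sum_e e^*$ is $3-2k(F)$. Hence
$$2z=\omega-\partial\sum_e e^*,$$
and $z$ is a cycle. Redirecting $e$ changes $z$ by $\pm\partial e^*$, so the class $h(\omega)=[z]\in H_1(M;\Z)$ depends on $(\T,\omega)$ only. The same formula gives $h(\omega^\gamma)=h(\omega)-[\gamma]$.

\begin{proof}[Proof of Proposition~\ref{nogo}]
(i) A move supported in a ball preserves $h$. Indeed, keep the directions of all the edges not interior to the ball. The two chains $z$ then differ by a cycle in the ball minus its vertices, and this cycle bounds.

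Take a barycentric subdivision of a triangulation of $M$, and order the vertices of each tetrahedron by the dimension of the corresponding simplices. For the induced $\omega$ and edge directions we have $k\equiv1$, so $h(\omega)=0$. The map $H_1(\Gamma;\Z)\to H_1(M;\Z)$ is onto, so by Remark~\ref{euler} some circuit $\gamma$ has $[\gamma]\neq0$, and $h(\omega^\gamma)\neq0$. By Theorem~\ref{BP}(a), both $\omega$ and $\omega^\gamma$ underlie decorations defining $s$. The vanishing of $h$ is invariant under isomorphisms and under moves supported in balls, whence the conclusion.

(ii) Finitely many local moves change $\omega$ on a bounded number of faces at a time. There are connected $4$-valent graphs of arbitrarily large girth, and each is a gluing graph. When the girth is large the moves cannot change $\omega$ at all, by Remark~\ref{euler}. But $\omega$ and its reverse both carry every spin structure.
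\end{proof}

\subsection{Independence of the six moves}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The two decorations just constructed in (i) show that the loop move cannot be omitted.

For the other moves, arrange an even number of ordered tetrahedra in a cycle and pair the two outgoing faces of each with the two incoming faces of the next. Each pairing can be chosen to give a bipyramid of any desired type; choose the same type everywhere, and any admissible $\beta$. The graph $\Gamma$ is bipartite, so no loop move and no $3\to2$ move is possible. If the $2$-$3$ move of the chosen type is omitted, the triangulation can never change, so the remaining moves do not suffice.

Now omit a vertex move instead. Each tetrahedron can then reach only two orders, which differ by a rotation of one place. The $2$-$3$ move of the chosen type prescribes the rank of each pole in its tetrahedron. The vertices opposite to the two outgoing faces of a tetrahedron are two places apart. So at most one of these faces can ever serve for the move, and the same holds for the incoming faces. Match the faces so that every pairing involves one that cannot serve. Again the triangulation can never change.
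\end{proof}

\section{Spin structures from Kasteleyn systems}

We prove here Theorem~\ref{kast}, without using Theorem~\ref{BP}. As in~\cite{Bu}, the idea is to lift the symmetries of a regular simplex to the spin group.

Call \emph{corners} the vertices of the abstract tetrahedra. Let $\Gt$ be the graph on the corners formed by the edges of the abstract tetrahedra and, for each face of $\T$, an edge joining the two corners opposite to it. An arrow system is an orientation of $\Gt$, and a flip reverses the four edges at one corner.

\subsection{The arrows of a spin structure}

Make all the tetrahedra regular and Euclidean. The complement $H$ of the $1$-skeleton of $\T$ is then flat, and it retracts onto $\Gamma$. Fix a spin structure on $H$, viewed as a double cover of the bundle of positive orthonormal frames $(e_1,e_2,e_3)$. We compare frames within a tetrahedron, or across a face, by parallel transport. The unit quaternions of $\mathbb R\oplus T_xH$ act on the lifted frames at $x$, with $\cos\frac\phi2+u\sin\frac\phi2$ acting as the continuous rotation by $\phi$ about $u$. Let $J$ act on each lifted frame by its own third vector $e_3$. Then $J$ commutes with all quaternions and $J^2=-1$.

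A frame is \emph{adapted} to a corner $v$ if $e_1$ is the inner normal to the face opposite to $v$, and $e_2$ points from the centre of this face to one of its vertices. The three adapted frames are permuted by a rotation group of order $3$, which lifts uniquely to a group of quaternions of order $3$. Their six lifts form two orbits $\sigma$ and $-\sigma$ under this group. We call these the \emph{spinors} at $v$.

Let $uv$ be an edge of $\Gt$, and let $n$ be the unit vector from $u$ to $v$. Put $\Phi_{uv}=nJ$. If $r$ is the reflection in $n^\perp$, then $\Phi_{uv}$ covers $(e_1,e_2,e_3)\mapsto(re_1,re_2,-re_3)$, so it takes frames adapted to $u$ to frames adapted to $v$. It conjugates one group of order $3$ to the other, so it takes spinors to spinors. Moreover $\Phi_{vu}\Phi_{uv}=-n^2J^2=-1$.

Choose a spinor $\sigma_v$ at each corner. Exactly one of $\Phi_{uv}\sigma_u=\sigma_v$ and $\Phi_{vu}\sigma_v=\sigma_u$ holds. We direct the edge from $u$ to $v$ in the first case, and from $v$ to $u$ in the second. Changing $\sigma_v$ gives the flip at $v$.

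\begin{lemma}
This arrow system satisfies \emph{(K1)}.
\end{lemma}

\begin{proof}
Let $uvw$ be a face of a tetrahedron, counterclockwise from outside, and let $n_1,n_2,n_3$ be the unit vectors along $uv,vw,wu$. Their sum is $0$, which gives $n_3n_2n_1=-n_2$. Thus $\Phi_{wu}\Phi_{vw}\Phi_{uv}=n_2J$. The frame adapted to $u$ with $e_2$ pointing to the fourth vertex has $e_3=-n_2$, so its lifts are fixed by $n_2J$. Hence an even number of the three arrows run clockwise.
\end{proof}

\begin{lemma}\label{turn}
Let $XYw_0w_1$ and $XYw_1w_2$ be consecutive tetrahedra around the edge $XY$. Let $\rho$ be the continuous rotation about $XY$ from the face $XYw_0$ to the face $XYw_1$. Then $\rho\,\sigma_{w_1}=(-1)^j\sigma_{w_2}$, where $w_1$ is the corner of the first tetrahedron, and $j$ counts those arrows, on $w_0w_1$ and across $XYw_1$, that turn against $\rho$.
\end{lemma}

\begin{proof}
Let $\theta$ be the dihedral angle and $\xi$ the unit axis of $\rho$. Let $n$ and $n'$ be the unit vectors from $w_0$ to $w_1$ and from $w_0$ to $w_2$. Both are orthogonal to $\xi$, and $n'$ is $n$ rotated by $\theta/2$ about $\xi$. Therefore
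$$\Phi_{w_0w_2}\Phi_{w_0w_1}^{-1}=n'n^{-1}=\cos\tfrac\theta2+\xi\sin\tfrac\theta2=\rho .$$
The arrows that turn with $\rho$ are $w_0\to w_1$ and $w_0\to w_2$, and the claim follows.
\end{proof}

The systems satisfying (K1), modulo flips, form an affine space over the first cohomology modulo $2$ of $\Gt$ with the triangles of the tetrahedra filled in. This group is $H^1(\Gamma;\Z/2)=H^1(H;\Z/2)$. The spin structures on $H$ form an affine space over the same group, and our construction is equivariant. So it is a bijection.

A spin structure on $M$ is the same as one on $H$ that extends over a meridian disc of each edge of $\T$. It extends exactly when the loop of frames that rotates once with the meridian has no closed lift. By Lemma~\ref{turn} this is condition (K2). The first assertion of Theorem~\ref{kast} is proved.

\subsection{The 2-3 and the 1-4 move}

Let $\T\to\T'$ be a $2\to3$ or a $1\to4$ move, performed in the abstract ball $\mathcal B$. For each edge of $\partial\mathcal B$ fix a direction of turning. Call \emph{parity} of the edge the number, modulo $2$, of arrows that circle it in this direction inside $\mathcal B$. The arrows across $\partial\mathcal B$ are not counted.

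\begin{lemma}\label{parity}
Suppose that Kasteleyn systems on $\T$ and $\T'$ agree outside $\mathcal B$ and across $\partial\mathcal B$, and give each edge of $\partial\mathcal B$ the same parity. Then they define the same spin structure.
\end{lemma}

\begin{proof}
Realize the system on $\T$ by a spin structure $s$ and a choice of spinors. A spinor at a corner can be placed at the centre of the opposite face, and it then depends only on that face and a side of it. So we can keep in $\T'$ the spinors outside $\mathcal B$ and those on the inner side of $\partial\mathcal B$. Choosing the others arbitrarily, we get a system on $\T'$ that defines $s$ and has the same arrows outside $\mathcal B$ and across $\partial\mathcal B$. The path of frames that turns inside $\mathcal B$ about an edge of $\partial\mathcal B$, from one boundary face to the other, is the same up to homotopy before and after the move. By Lemma~\ref{turn} the parities are unchanged.

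It remains to compare two systems on $\T'$ with these properties. They differ by a $1$-cochain modulo $2$ on the part of $\Gt$ inside $\mathcal B$. By (K1) and (K2) it vanishes on the triangles and on the cycles around the interior edges, and these generate all cycles. So it is a coboundary $\delta g$. Since the parities agree, $g$ takes the same value at all the corners opposite to faces of $\partial\mathcal B$, and we can assume that this value is $0$. The flips at the corners where $g=1$ then relate the two systems.
\end{proof}

We now check that our two moves satisfy these hypotheses. Condition (K1) forces the cycle $A\to C\to B\to A$ in $NABC$ and in $VABC$, the opposite cycle in $SABC$, and the cycle $B\to A\to S\to B$ in $NSAB$. By the threefold symmetry, for the $2$-$3$ move it is enough to examine four edges. The table lists the arrows that turn in the stated direction, with a face standing for the arrow across it.
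\begin{center}\small
\begin{tabular}{c|c|l|l}
edge&direction&before&after\\ \hline
$AB$&$S$ to $N$&$S\to C$, $ABC$, $C\to N$&$S\to N$\\
$NB$&$A$ to $C$&$A\to C$&$A\to S$, $NSB$, $S\to C$\\
$SB$&$C$ to $A$&$C\to A$&$C\to N$\\
$NS$&$A,B,C$&&$NSA$, $NSB$, $NSC$
\end{tabular}
\end{center}
For the $1$-$4$ move, the edges $NB$ and $NV$ behave as $NB$ and $NS$ above, and the other two are as follows.
\begin{center}\small
\begin{tabular}{c|c|l|l}
edge&direction&before&after\\ \hline
$AB$&$C$ to $N$&$C\to N$&$C\to V$, $VAB$, $V\to N$\\
$VB$&$A,N,C$&&$A\to N$, $NVB$, $VAB$
\end{tabular}
\end{center}
All the counts are odd. So the parities are preserved and (K2) holds at the new edges. The output of each move is therefore Kasteleyn, and it defines the same spin structure by Lemma~\ref{parity}.

Before either move, the cycles of the part of $\Gt$ inside $\mathcal B$ are generated by the triangles. So flips bring any Kasteleyn system to the initial form required by the move. Thus every $2\to3$ or $1\to4$ move $\T\to\T'$ joins, for every $s$, some system on $\T$ defining $s$ to some system on $\T'$ defining $s$.

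By the Matveev--Piergallini theorem (see~\cite{Am,RST}), two triangulations of $M$ with the same number of vertices and at least two tetrahedra are related by $2$-$3$ moves and isotopy. Any two triangulations can be brought to this situation by $1\to4$ moves. Together with the first assertion of Theorem~\ref{kast}, this completes its proof.\qed

\section{Weak branchings with zero chain}

We prove Theorem~\ref{zero} by counting. Fix a spin structure $s=s(\T,\omega,b_0,\beta_0)$, and let $\mathcal V$ be the set of the $t$ tetrahedra of $\T$. Name the faces of each tetrahedron according to $b_0$. For a circuit $\gamma$, let $p(\gamma)$ be the number of tetrahedra in which it crosses $f_3$ and $f_0$, and put
$$\chi(\gamma)=(-1)^{\beta_0\cdot\gamma+p(\gamma)},$$
where the dot denotes the intersection number modulo $2$.

\begin{prop}\label{count}
We have $s=s(\T,\omega,b,0)$ for some $b$ if and only if $\chi(\gamma)=+1$ for some circuit $\gamma$.
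\end{prop}

\begin{proof}
Each $b$ is reached from $b_0$ by $j\in\{0,1,2,3\}$ vertex moves at each tetrahedron, which add $f_0+\dots+f_{j-1}$ to the chain. Let $\beta_b$ be the result. It is a boundary exactly when $\beta_b\cdot z=0$ for each of the $2^{t+1}$ cycles $z$ of $\Gamma$ modulo $2$. So the number of suitable $b$ is
$$2^{-t-1}\sum_z\sum_b(-1)^{\beta_b\cdot z}.$$
The inner sum is $(-1)^{\beta_0\cdot z}$ times a product over the tetrahedra. The factor of a tetrahedron is $4$ if $z$ misses it, $2$ if $z$ crosses just $f_i$ and $f_{i+1}$ with $i\leq2$, $-2$ if $z$ crosses just $f_3$ and $f_0$, and $0$ in all other cases. So only unions of vertex-disjoint circuits contribute. The number we want is therefore $2^{t-1}Z(\mathcal V)$, where for $U\subset\mathcal V$
$$Z(U)=\sum_{\mathcal C}\ \prod_{\gamma\in\mathcal C}\chi(\gamma)\,2^{-|\gamma|},$$
and $\mathcal C$ runs over the families of vertex-disjoint circuits within $U$.

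Let $D(U)$ be the same sum with $\chi\equiv-1$. Then $D(U)=\det(I-W_U)$, where $W$ is half the adjacency matrix of $(\Gamma,\omega)$ and $W_U$ is its principal submatrix on $U$. The matrix $W$ is stochastic and irreducible. Hence $D(\mathcal V)=0$, which proves the ``only if'' part. For $U\neq\mathcal V$ the spectral radius of $W_U$ is less than $1$, so $D(U)>0$.

We compare $Z$ and $D$ by an induction in the manner of Shearer~\cite{Sh}. We claim that $q(U)=Z(U)/D(U)$ is non-decreasing on the proper subsets of $\mathcal V$. As $q(\emptyset)=1$, this makes $Z$ positive on them. Let $v\in U$, and assume the claim for sets smaller than $U$. Summing over the circuits within $U$ through $v$, we get
\begin{align*}
Z(U)&=Z(U\setminus v)+\sum_\gamma\chi(\gamma)2^{-|\gamma|}Z(U\setminus\gamma)\\
&\geq Z(U\setminus v)-\sum_\gamma2^{-|\gamma|}Z(U\setminus\gamma)\\
&\geq q(U\setminus v)\Big(D(U\setminus v)-\sum_\gamma2^{-|\gamma|}D(U\setminus\gamma)\Big)=q(U\setminus v)\,D(U).
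\end{align*}
This proves the claim. The same computation is valid for $U=\mathcal V$. If $v$ lies on a circuit with $\chi=+1$, the first inequality is strict, and $Z(\mathcal V)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Keep $b_0$ fixed and let $s$ vary. The condition $\chi\equiv-1$ prescribes $\beta_0\cdot\gamma$ for all circuits $\gamma$. By Remark~\ref{euler} it determines $\beta_0$ up to boundaries. So there is at most one exception.

For an example, let $\T$ be the double of a tetrahedron, which triangulates $S^3$, and let $b_0$ give both copies the same order. There are four circuits. Each has length $2$ and surrounds one of the edges $v_iv_{i+1}$, with indices modulo $4$, on which $\alpha=1$. Thus $\beta_0\cdot\gamma=1$, while $p(\gamma)$ is $0$ or $2$. So $\chi\equiv-1$, and the spin structure of $S^3$ is an exception.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} G.~Amendola, \emph{A calculus for ideal triangulations of three-manifolds with embedded arcs}, Math. Nachr. \textbf{278} (2005).

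\bibitem{BB} S.~Baseilhac, R.~Benedetti, \emph{Non ambiguous structures on $3$-manifolds and quantum symmetry defects}, arXiv:1506.01174.

\bibitem{Be} R.~Benedetti, \emph{Ideal triangulations of $3$-manifolds up to decorated transit equivalences}, arXiv:1903.12540.

\bibitem{LNM} R.~Benedetti, C.~Petronio, \emph{Branched Standard Spines of $3$-Manifolds}, Lecture Notes in Math. 1653, Springer, 1997.

\bibitem{BP} R.~Benedetti, C.~Petronio, \emph{Spin structures on $3$-manifolds via arbitrary triangulations}, Algebr. Geom. Topol. \textbf{14} (2014), 1005--1054. Numbering as in arXiv:1304.3884.

\bibitem{Bu} R.~Budney, \emph{Combinatorial spin structures on triangulated manifolds}, arXiv:1306.4841.

\bibitem{CR} D.~Cimasoni, N.~Reshetikhin, \emph{Dimers on surface graphs and spin structures.~I}, arXiv:math-ph/0608070.

\bibitem{GKS} S.~Garoufalidis, R.~Kashaev, S.~Suzuki, \emph{Combinatorial description of closed $3$-manifolds via ordered ideal triangulations}, arXiv:2605.29443.

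\bibitem{Ku} G.~Kuperberg, \emph{An exploration of the permanent-determinant method}, arXiv:math/9810091.

\bibitem{Mn} N.~Mn\"ev, \emph{Minimal triangulations of circle bundles, circular permutations and binary Chern cocycle}, arXiv:1908.04029.

\bibitem{MST} K.~Muramatsu, S.~Suzuki, K.~Taguchi, \emph{On Matveev-Piergallini moves for branched spines}, arXiv:2405.18743.

\bibitem{RST} J.~H.~Rubinstein, H.~Segerman, S.~Tillmann, \emph{Traversing three-manifold triangulations and spines}, Enseign. Math. \textbf{65} (2019).

\bibitem{Sh} J.~B.~Shearer, \emph{On a problem of Spencer}, Combinatorica \textbf{5} (1985).

\bibitem{SM} L.~Su, I.~Martin, \emph{Bosonization and Kramers-Wannier dualities in general dimensions}, arXiv:2508.20167.

\bibitem{WG} Q.-R.~Wang, Z.-C.~Gu, \emph{Towards a complete classification of symmetry-protected topological phases for interacting fermions in three dimensions and a general group super-cohomology theory}, arXiv:1703.10937.

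\end{thebibliography}

\end{document}
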